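\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{Chord Diagrams and Totally Non-negative Pfaffians for Solitons in the BKP Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A totally non-negative Pfaffian gives a regular web soliton of the BKP equation. We classify the Pfaffian web solitons by their unbounded line solitons when the absolute values $p_1>\dots>p_n>0$ of the wave numbers are generic and satisfy $p_1<p_{n-1}+p_n$. There are exactly $(2n-1)!!$ types, one for each chord diagram on $2n$ points. Every type is realized by an explicit family of totally non-negative Pfaffians of the largest possible dimension, which is $\binom n2$ minus the number of crossings minus twice the number of nestings. The inequality on the wave numbers is sharp. For all generic wave numbers we also obtain rank conditions for the unbounded solitons, the sharp bound $2n-2$ on their number, and the list of interactions that occur as $t\to\pm\infty$.
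\end{abstract}

\section{Introduction}

The BKP equation
\begin{equation}\label{bkp}
(9\phi_t-5\phi_{xxy}+\phi_{xxxxx}-15\phi_x\phi_y+15\phi_x\phi_{xxx}+15\phi_x^3)_x-5\phi_{yy}=0
\end{equation}
has soliton $\tau$-functions whose coefficients are the principal Pfaffians of a skew-symmetric matrix \cite{djkm,no}. If none of these Pfaffians is negative, the matrix is called a totally non-negative Pfaffian (TNNP) and the solution is regular. The notion comes from a note of Tanaka, Maruno and Kodama on the classification of BKP solitons \cite{tmk}, which we know only through the account in \cite{c1}. Chang \cite{c1} constructed TNNPs from skew Schur $Q$-functions, from block matrices and from factorizations. The resonant structure of the resulting solutions was left open there, both for the block matrices and in the limit $t\to\pm\infty$. Further constructions, from planar graphs and lattice paths, are given in \cite{c2}. Huang, Han and Li \cite{hhl} related these solutions to degenerate Prym theta functions, studied which Pfaffians can vanish, and showed that a regular solution of (\ref{bkp}) need not come from a TNNP.

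For the KP-II equation the corresponding theory is complete. The unbounded line solitons are found from rank conditions \cite{bc} and they form a permutation \cite{ck}. Every permutation is realized by a cell of the totally non-negative Grassmannian \cite{po,kw}. The same Grassmannian gives a special class of BKP solitons \cite{c0}, and $N$-soliton solutions of the DKP equation are treated in \cite{km}.

Our main result, Theorem \ref{main}, is such a classification for the Pfaffian solitons of (\ref{bkp}), with chord diagrams in place of permutations. It holds when any three of the $p_i$ satisfy the triangle inequality, and Theorem \ref{sharp} shows that it fails otherwise. Where \cite{c1,c2} give particular families of TNNPs, we construct a family of full dimension for every possible asymptotic type. In particular, under this inequality the regular solutions that do not come from TNNPs give no additional types.

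Two of our tools are borrowed. The first is the greedy algorithm for symmetric matroids \cite{bo}. The second is the bridge decomposition of positroid varieties \cite{ah,kls,la}, symmetric versions of which appear in \cite{ka,sh,gp}. In \cite{gp} matchings also index cells, but the quadratic form is different and positivity refers to minors rather than Pfaffians. A TNNP is attached to a chord diagram in \cite{c2} as well. There the diagram serves as a planar graph, whereas here it records the unbounded solitons.

Section 2 rewrites the $\tau$-functions in terms of pure spinors. Section 3 finds the unbounded solitons for all generic wave numbers. Section 4 contains the classification, and Section 5 treats the limit $t\to\pm\infty$. Section 6 lists what remains open.

\section{Solitons in Pure Spinor Form}

In this section we put all choices of signs of the wave numbers into one family. Let $n\ge2$, $[n]=\{1,\dots,n\}$ and $\xi(k)=kx+k^3y+k^5t$. Take a real skew-symmetric $n\times n$ matrix $A$ and real numbers with $q_1^2>\dots>q_n^2>0$. The soliton $\tau$-function is \cite{no,c1}
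\begin{equation}\label{tau}
\tau_{A,q}=\sum_{I\subset[n]}\Pf(A_I)\,c_I(q)\,e^{\sum_{i\in I}\xi(q_i)},\quad
c_I(q)=2^{-|I|/2}\prod_{\substack{i<j\\ i,j\in I}}\frac{q_i-q_j}{q_i+q_j}>0 .
\end{equation}
Here $\Pf(A_\emptyset)=1$, and $\Pf(A_I)=0$ for odd $|I|$. The function $\phi=2\partial_x\ln|\tau|$ solves (\ref{bkp}), and we put $u=\phi_x$. The solution is \emph{regular} if $\tau$ has no zero in $\R^3$.

\begin{definition}[\cite{tmk,c1}]
The matrix $A$ is a TNNP if $\Pf(A_I)\ge0$ for all $I$. It is a totally positive Pfaffian if $\Pf(A_I)>0$ whenever $|I|$ is even.
\end{definition}

From now on the numbers $p_i=|q_i|$ are fixed, while $A$ and the signs of the $q_i$ vary. The indices $a,b,c,e$ are read modulo $2n$ when they label vectors or operators, and $a^*=a+n$.

Consider the Fock space with basis $\ket I$, $I\subset[n]$. For $i\in[n]$ let
\[
\gamma_i\ket I=\pm\ket{I\cup i}\quad(i\notin I),\qquad
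\gamma_{i^*}\ket I=\pm\ket{I\setminus i}\quad(i\in I),
\]
with the sign $(-1)^{\#\{j\in I:\,j<i\}}$. These operators vanish on the other basis vectors. They satisfy $\gamma_a\gamma_b+\gamma_b\gamma_a=\delta_{b,a^*}$. For a non-zero vector $\psi=\sum\psi_I\ket I$ put
\[
L(\psi)=\Big\{v=(v_1,\dots,v_{2n}):\ \sum_a v_a\gamma_a\psi=0\Big\}.
\]
This space is isotropic for the form $\langle v,v'\rangle=\sum_av_av'_{a^*}$. The vector $\psi$ is a \emph{pure spinor} if $\dim L(\psi)=n$, and it is \emph{non-negative} if all $\psi_I\geq0$. We write $\ell_a$ for the linear function $v\mapsto v_a$ on $L(\psi)$.

We use the following classical facts, valid over $\R$ and $\mathbb C$ \cite{ch}.
\begin{itemize}
\item The map $\psi\mapsto L(\psi)$ identifies pure spinors, up to scalars, with isotropic subspaces of dimension $n$.
\item For a pure spinor, all sets $I$ with $\psi_I\ne0$ have the same parity.
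\item A pure spinor has $\psi_\emptyset\ne0$ if and only if $\ell_{n+1},\dots,\ell_{2n}$ are independent. It is then a multiple of $\psi_A=\sum\Pf(A_I)\ket I$ for a skew-symmetric $A$. Every $\psi_A$ is pure, and $L(\psi_A)$ is the row space of $(-A\,|\,1_n)$.
\end{itemize}
Thus for $\psi_A$ the $\ell_a$ are simply the columns of $(-A\,|\,1_n)$.

Let $F_m\ket I=\ket{I\sd m}$, where $\sd$ is the symmetric difference. Conjugation by $F_m$ exchanges $\gamma_m$ with $\gamma_{m^*}$ and multiplies the other $\gamma_a$ by signs. Hence $F_m$ preserves pure spinors, and so does $F_N=\prod_{m\in N}F_m$. Put
\[
B(I)=I\cup\{i^*:i\in[n]\setminus I\}.
\]
Applying the third fact to $F_I\psi$ gives
\begin{equation}\label{basis}
\psi_I\ne0\iff\{\ell_a:a\in B(I)\}\text{ is a basis of }L(\psi)^*.
\end{equation}
If $\psi_I\ne0$ and $i<j<k<l$, the expansion of a $4\times4$ Pfaffian gives in the same way
\begin{equation}\label{wick}
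\psi_I\psi_{I\sd ijkl}+\psi_{I\sd ik}\psi_{I\sd jl}
=\psi_{I\sd ij}\psi_{I\sd kl}+\psi_{I\sd il}\psi_{I\sd jk}.
\end{equation}

For a real pure spinor define
\[
\tau_\psi=\sum_I\psi_I\,c_I(p)\,e^{\sum_{i\in I}\xi(p_i)} .
\]

\begin{lemma}\label{signs}
The functions $\tau_\psi$ give the same solutions $u$ as the functions $\tau_{A,q}$ with $|q_i|=p_i$. Non-negative spinors correspond to TNNPs, and spinors with $\psi_\emptyset\ne0$ correspond to $q=p$.
\end{lemma}

\begin{proof}
Let $q'$ be obtained from $q$ by changing the sign of $q_m$. Put $\lambda_m=2$ and $\lambda_j=|q_m-q_j|/|q_m+q_j|$ for $j\ne m$. Then
\[
c_{I\sd m}(q)=2^{-1/2}c_I(q')\prod_{i\in I}\lambda_i,\qquad
\sum_{i\in I\sd m}\xi(q_i)=\xi(q_m)+\sum_{i\in I}\xi(q'_i).
\]
Now let $N=\{i:q_i<0\}$ and $\psi=F_N\psi_A$, and use these identities once for each $m\in N$. They show that $\tau_\psi$ equals $\tau_{\Lambda A\Lambda,q}$ times the exponential of an affine function, where $\Lambda$ is a positive diagonal matrix independent of $A$. The exponential does not change $u$, and $\Lambda$ does not change the signs of the Pfaffians. Finally, a pure spinor with $\psi_N\ne0$ is a multiple of some $F_N\psi_A$.
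\end{proof}

\section{Unbounded Line Solitons}

In this section we find the dominant exponentials at spatial infinity. Put
\[
\kappa_i=p_i,\qquad\kappa_{i^*}=-p_i,\qquad P_a=(\kappa_a,\kappa_a^3)\in\R^2 .
\]
The line through $P_a$ and $P_b$ has slope $\kappa_a^2+\kappa_a\kappa_b+\kappa_b^2$. In the rest of the paper $p$ is \emph{generic}, which means that the numbers $p_i^2$ and $p_i^2\pm p_ip_j+p_j^2$ $(i<j)$ are all distinct.

A \emph{weight} is a vector $w\in\R^{2n}$ with $w_{a^*}=-w_a$. A set $I$ is \emph{dominant} for $w$ if it maximizes $\sum_{i\in I}w_i$ among the sets with $\psi_I\ne0$. The next lemma is a form of the greedy algorithm of \cite{bo}.

\begin{lemma}\label{greedy}
Let $\psi$ be a pure spinor. If the $w_a$ are distinct, the dominant set $I$ is unique, and
\begin{equation}\label{gr}
a\in B(I)\iff\ell_a\notin\spn\{\ell_b:w_b>w_a\}.
\end{equation}
For any weight $w$, the dominant sets are exactly those given by (\ref{gr}) for arbitrarily small perturbations of $w$.
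\end{lemma}

\begin{proof}
The right side of (\ref{gr}) defines a set $B$ of $n$ indices, the unique basis of largest total weight among the $\ell_a$. If $a\in B$, there is $v\in L(\psi)$ with $v_a\ne0$ and $v_b=0$ whenever $w_b>w_a$. If also $a^*\in B$, let $v'$ be the corresponding vector for $a^*$. Then $\langle v,v'\rangle=v_av'_{a^*}\neq0$, which contradicts isotropy. Hence $B=B(I)$ for some $I$. Since $\sum_{a\in B(J)}w_a=2\sum_{i\in J}w_i-\sum_{i\in[n]}w_i$ for every $J$, the first claim follows from (\ref{basis}).

A set that is dominant for arbitrarily small perturbations of $w$ is dominant for $w$. Conversely, a dominant set $I$ becomes the only one if $w$ is raised slightly on $B(I)$ and lowered on its complement. It remains so under a smaller perturbation that removes all ties.
\end{proof}

For a direction $\omega$ in the $(x,y)$-plane take $w_a=\omega\cdot P_a$, and let $\omega$ turn clockwise. By genericity, two kinds of ties occur. At a single tie $w_a=w_{a^*}$ the dominant set could change in one index only, so by parity it does not change. At a pair of ties $w_a=w_{c^*}$, $w_c=w_{a^*}$ with $c\ne a,a^*$, there are two ways to break the ties. Hence there are at most two dominant sets, those of the neighbouring directions. If they differ, we may name the indices so that $a,c$ leave $B(I)$ and $a^*,c^*$ enter it.

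\begin{definition}
In this case the unordered pair $[a,c]$ is an unbounded soliton of $\psi$. The set of all unbounded solitons is the asymptotic type of $\psi$.
\end{definition}

The soliton $[a,c]$ occurs where $\omega\cdot(P_a+P_c)$ passes from positive to negative, that is, in the direction
\[
\omega_{ac}=(\kappa_a^3+\kappa_c^3,\ -\kappa_a-\kappa_c).
\]
Let $I$ and $J$ be the dominant sets before and after this direction. For a regular solution $\psi_I$ and $\psi_J$ have the same sign. All other terms of $\tau_\psi$ are exponentially smaller along $\omega_{ac}$, so
\[
\lim_{R\to+\infty}u\big((x,y)+R\omega_{ac},t\big)
=\frac{(\kappa_a+\kappa_c)^2}{2}\operatorname{sech}^2\frac{\xi(\kappa_a)+\xi(\kappa_c)+\delta}{2},
\]
where $e^\delta=\psi_Ic_I(p)/(\psi_Jc_J(p))$. In a direction with one dominant set the limit is $0$. Different pairs have different directions, so the asymptotic type can be read from $u$. The soliton $[a,c]$ lies in $y<0$ if $\kappa_a+\kappa_c>0$, and in $y>0$ otherwise. The pairs $[a,c]$ and $[a^*,c^*]$ are the two halves of one line soliton.

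\begin{theorem}\label{rank}
Let $\psi$ be a real pure spinor.
\begin{enumerate}
\item For $c\neq a,a^*$, the pair $[a,c]$ is an unbounded soliton if and only if $\ell_a$ and $\ell_{c^*}$ are non-zero and proportional modulo the span of those $\ell_e$ for which
\[
(\kappa_a+\kappa_c)(\kappa_e-\kappa_a)(\kappa_e+\kappa_c)(\kappa_e+\kappa_a-\kappa_c)<0 .
\]
\item Each of the half-planes $y>0$ and $y<0$ contains at most $n-1$ unbounded solitons.
\end{enumerate}
\end{theorem}

\begin{proof}
The displayed product equals $\omega_{ac}\cdot(P_a-P_e)$. So it is negative exactly when $w_e>w_a$ in the direction $\omega_{ac}$. Part 1 is (\ref{gr}) applied on the two sides of this direction.

For part 2 say that $i$ \emph{leads} $[a,c]$ if $p_i=\max(|\kappa_a|,|\kappa_c|)$. In $y>0$ write $\omega=(-\sigma,1)$, with $\sigma$ decreasing. The soliton $[a,c]$ occurs at $\sigma=\kappa_a^2-\kappa_a\kappa_c+\kappa_c^2$ and has $\kappa_a+\kappa_c<0$. Hence a soliton led by $i$ adds $i$ to the dominant set, and it has $\sigma<3p_i^2$. A soliton that removes $i$ has the form $[i,j^*]$ with $p_j>p_i$, so it has $\sigma>3p_i^2$. Therefore $i$ is never removed after it has led a soliton, and it leads at most one. The index $n$ leads none. In $y<0$ take $\omega=(\sigma,-1)$ and exchange adding with removing.
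\end{proof}

For totally positive Pfaffians, such as the Schur $Q$-function matrices of \cite{c1} in sufficiently many positive variables, the solitons can be listed. For $j<n$ put
\[
S_j=\begin{cases}
\{[j,n],\ [j+1,n^*]\}&\text{if }j\le n-2\text{ and }p_j>p_{j+1}+p_n,\\
\{[j,j+1]\}&\text{otherwise,}
\end{cases}
\]
and let $S_j^*=\{[a^*,c^*]:[a,c]\in S_j\}$.

\begin{theorem}\label{tp}
Let $A$ be a totally positive Pfaffian and $q=p$. The unbounded solitons in $y>0$ are those of the sets $S_j^*$ with $j$ odd. The unbounded solitons in $y<0$ are those of the sets $S_j$ with $n-j$ odd, together with $[1,n^*]$ if $n$ is odd. In particular, both bounds in Theorem \ref{rank} are attained if $p_j>p_{j+1}+p_n$ for all $j\le n-2$.
\end{theorem}

\begin{proof}
Every even set occurs in $\tau$. So the dominant set is $\{i\in[n]:w_i>0\}$ if that set is even. Otherwise it is obtained from that set by adding or removing the index with the least $|w_i|$.

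Let $\omega=\pm(-\sigma,1)$ and $p_{j+1}^2<\sigma<p_j^2$. The weights are positive on $\{1,\dots,j\}$ if $y>0$, and on $\{j+1,\dots,n\}$ if $y<0$. The function $k|k^2-\sigma|$ is strictly concave on $[0,\sqrt\sigma]$ and increasing afterwards. Hence the least $|w_i|$ is at $j$, $j+1$ or $n$. It is at $j$ near $\sigma=p_j^2$, and at $j+1$ near $\sigma=p_{j+1}^2$.

Suppose $j\le n-2$. Then $|w_j|-|w_n|$ is decreasing in $\sigma$ and $|w_{j+1}|-|w_n|$ is increasing. They agree at $\sigma=p_j^2-p_jp_{j+1}+p_{j+1}^2$, with common value
\[
(p_{j+1}-p_n)(p_j+p_n)(p_j-p_{j+1}-p_n).
\]
So the least $|w_i|$ is at $n$ on an intermediate interval exactly when $p_j>p_{j+1}+p_n$. This gives $S_j^*$ or $S_j$ whenever the set of positive weights is odd.

For $\sigma<p_n^2$ the least $|w_i|$ stays at $n$, and no soliton occurs. For $\sigma>p_1^2$ it moves once, from $n$ to $1$. This matters only for $y<0$ and odd $n$, where it gives $[1,n^*]$.
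\end{proof}

For example, the values $p=(2,1,0.5,0.2)$ of \cite[Figure 1]{c1} give $[1,4]$, $[2,4^*]$, $[3,4]$ and the three opposite halves.

\section{Totally Non-negative Pfaffians from Chord Diagrams}

In this section we prove the classification. A \emph{chord diagram} $D$ is a partition into pairs of the points $1,\dots,2n$, equally spaced on a circle. A chord $\{a,a^*\}$ is a \emph{diameter}, and the other chords are \emph{proper}. The \emph{arc} of a proper chord is the shorter arc between its ends. For a diameter we choose either half-circle. Let $\mathrm{cr}(D)$ be the number of crossing pairs of chords, and let $\mathrm{ne}(D)$ be the number of pairs with one arc inside the other. The two sides of a diameter contain equally many chords, so $\mathrm{ne}(D)$ does not depend on the choices. Put
\begin{equation}\label{dim}
d(D)=\binom n2-\mathrm{cr}(D)-2\,\mathrm{ne}(D).
\end{equation}
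For a pure spinor $\psi$ and $a\in\Z$ define
\begin{equation}\label{fg}
f_\psi(a)=\min\{b\ge a:\ell_a\in\spn(\ell_{a+1},\dots,\ell_b)\},\qquad g_\psi(a)=f_\psi(a)-n .
\end{equation}
The map $f_\psi$ is the bounded affine permutation of $L(\psi)$ in the sense of \cite{kls}.

\begin{theorem}\label{main}
Let $p$ be generic and assume
\begin{equation}\label{tri}
p_1<p_{n-1}+p_n .
\end{equation}
\begin{enumerate}
\item For every real pure spinor $\psi$, the pairs $\{a,g_\psi(a)\}$ modulo $2n$ form a chord diagram $D(\psi)$. Its proper chords are exactly the unbounded solitons of $\psi$.
\item For every chord diagram $D$ there is a family of pairwise non-proportional, non-negative pure spinors with $D(\psi)=D$, depending polynomially on $d(D)$ positive parameters.
\item The set of all real pure spinors with $D(\psi)=D$, up to scalars, has dimension $d(D)$.
\end{enumerate}
Hence the regular solutions (\ref{tau}) with $|q_i|=p_i$ have exactly $(2n-1)!!$ asymptotic types, and each type is realized by a TNNP. A type is realized with $q=p$ if and only if no arc of a proper chord passes between $n$ and $n+1$, and it is then realized by a TNNP with $q=p$.
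\end{theorem}

The proof takes four lemmas. Let $\mathcal G_n$ be the finite set of maps $g:\Z\to\Z$ with
\[
g(g(a))=a,\quad g(a)\ne a,\quad g(a+2n)=g(a)+2n,\quad|g(a)-a|\le n .
\]
Such a map is the same thing as a chord diagram with a chosen arc for each diameter: the arcs are the intervals between $a$ and $g(a)$. We write $d(g)$ for the number (\ref{dim}).

\begin{lemma}\label{inv}
For every real or complex pure spinor, $g_\psi\in\mathcal G_n$. If (\ref{tri}) holds, the proper chords of $g_\psi$ are the unbounded solitons of $\psi$.
\end{lemma}

\begin{proof}
The map $g_\psi$ does not depend on $p$, so we may assume (\ref{tri}) throughout. Lemma \ref{greedy} and the definition of unbounded solitons apply to complex spinors without change.

We first show that $P_1,\dots,P_{2n}$ are the consecutive vertices of a convex polygon. The side of the line $P_aP_b$ on which $(k,k^3)$ lies is given by the sign of
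\[
(k-\kappa_a)(k-\kappa_b)(k+\kappa_a+\kappa_b).
\]
Let $k$ be any of the other $\kappa_e$. For $(a,b)=(i,i+1)$ with $i<n$, the first two factors have the same sign, and the third is positive by (\ref{tri}). For $(a,b)=(n,n+1)$ the product is $(k-p_n)(k+p_1)(k+p_n-p_1)$. Its factors have the signs $+,+,+$ if $k>0$, by (\ref{tri}), and $-,+,-$ if $k<0$. Together with $P_{a^*}=-P_a$, this shows that every segment $P_aP_{a+1}$ is an edge of the convex hull. The order is clockwise, since $P_1$ has a larger slope than $P_2$.

Fix $a$. The vectors $P_b-P_a$, $b=a+1,\dots,a+2n-1$, are in clockwise order and lie in an open half-plane. Start from a direction $\omega$ for which $H=\{b:w_b>w_a\}$ is empty, and make one clockwise turn. The indices $a+1,\dots,a+2n-1$ first enter $H$ in this order, and then they leave it. By (\ref{gr}) there are three cases.
\begin{itemize}
\item If $f_\psi(a)=a$, then $a$ is never in $B(I)$.
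\item If $f_\psi(a)=a+2n$, then $a$ is always in $B(I)$.
\item Otherwise $a$ leaves $B(I)$ exactly once, at its tie with $f_\psi(a)$.
\end{itemize}
The first two cases are exchanged by $a\mapsto a^*$. They give the diameters, and $g_\psi(g_\psi(a))=a$ for them. In the third case $f_\psi(a)\ne a^*$, because nothing changes at a single tie. So $[a,c]$ with $c=g_\psi(a)$ is the only unbounded soliton containing $a$. The index $c$ leaves $B(I)$ at the same moment, so it is also in the third case and $g_\psi(c)\equiv a$ modulo $2n$. Both $|c-a|$ and $|g_\psi(c)-c|$ are less than $n$, so $g_\psi(c)=a$.
\end{proof}

Next we need an operation that changes the diagram and preserves non-negativity. Let $\pi_a$ be the permutation of $\Z$ that exchanges $a+2nk$ with $a+1+2nk$ for every $k$.

\begin{lemma}\label{bridge}
Let $\psi$ be a non-negative pure spinor and $h=g_\psi$. Suppose that $h(a)>h(a+1)$ and $h(a)\ne a+1$. There is a sign $\varepsilon$, depending only on $a$ and on the parity of $\psi$, such that for every $s>0$
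\begin{equation}\label{br}
\psi'=(1+\varepsilon s\,\gamma_{a+1}\gamma_{a^*})\psi
\end{equation}
is a non-negative pure spinor with $g_{\psi'}=\pi_ah\pi_a$. For given $a$ and $h$, the line of $\psi'$ determines $s$ and the line of $\psi$.
\end{lemma}

\begin{proof}
Put $E=\gamma_{a+1}\gamma_{a^*}$. When $E\ket I$ is not zero, it is a basis vector times a sign, as follows (here $1\le i<n$):
\[
\begin{array}{c|c|c}
a&\text{effect on }I&\text{sign}\\\hline
i&\text{replace $i$ by $i+1$}&+1\\
n&\text{remove $1$ and $n$}&(-1)^{|I|-1}\\
n+i&\text{replace $i+1$ by $i$}&-1\\
2n&\text{add $1$ and $n$}&(-1)^{|I|}
\end{array}
\]
The sign is the same for all terms of $\psi$, and we take it as $\varepsilon$. Then $\psi'$ is non-negative.

Put $z=\varepsilon s$. We have $E^2=0$. Conjugation by $1+zE$ sends $\gamma_a$ to $\gamma_a+z\gamma_{a+1}$ and $\gamma_{a^*+1}$ to $\gamma_{a^*+1}-z\gamma_{a^*}$, and it fixes the other generators. Hence $\psi'$ is pure, and $L(\psi')$ can be identified with $L(\psi)$ so that
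\[
\ell'_{a+1}=\ell_{a+1}+z\ell_a,\qquad\ell'_{a^*}=\ell_{a^*}-z\ell_{a^*+1},\qquad\ell'_c=\ell_c\ \text{ otherwise.}
\]
Write $V[c,e]=\spn(\ell_c,\dots,\ell_e)$, define $V'[c,e]$ in the same way, and put $g=g_{\psi'}$. Then
\begin{equation}\label{same}
V'[c,e]=V[c,e]\quad\text{unless }c\equiv a+1\text{ or }e\equiv a^*\pmod{2n}.
\end{equation}

The equality $f_\psi(c)=e$ says that $V[c,e]=V[c+1,e]$ and, if $e>c$, that $V[c,e-1]\ne V[c+1,e-1]$. By (\ref{same}), $g(c)=h(c)$ whenever neither $c$ nor $h(c)$ is congruent to $a$ or $a+1$. By Lemma \ref{inv}, $g$ therefore matches the four distinct classes $a,a+1,h(a),h(a+1)$ among themselves.

Let $e=f_\psi(a+1)$ and $U=V[a+2,e]$. We have $a+1\le e<f_\psi(a)\le a+2n$, and $e\ne a+n$ because $h(a+1)\ne a$. So $U=V'[a+2,e]$. Moreover $\ell_{a+1}\in U$ and $\ell_a\notin U$. Thus
\begin{equation}\label{recover}
\ell'_{a+1}\equiv z\ell'_a\not\equiv0\pmod{V'[a+2,e]} .
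\end{equation}
It follows that
\[
a-n<g(a)\le h(a+1)<h(a)\le a+n,
\]
so $g(a)$ is $a+1$ or $h(a+1)$.

Suppose $g(a)=a+1$. Then $e'=f_{\psi'}(a)=a+n+1$ is smaller than both $f_\psi(a+1)$ and $f_\psi(a)$. Hence $\ell_a$ and $\ell_{a+1}$ are independent modulo $V[a+2,e']=V'[a+2,e']$. So are $\ell'_a$ and $\ell'_{a+1}$, which contradicts $f_{\psi'}(a)=e'$.

Therefore $g(a)=h(a+1)$ and $g(a+1)\equiv h(a)$. Since $|h(a)-a-1|<n$, we get $g(a+1)=h(a)$, and so $g=\pi_ah\pi_a$. Finally, (\ref{recover}) determines $z$ from $L(\psi')$, and $\psi=(1-zE)\psi'$.
\end{proof}

\begin{lemma}\label{real}
For every $g\in\mathcal G_n$ we have $d(g)\ge0$, and there is a family of pairwise non-proportional, non-negative pure spinors with $g_\psi=g$, depending polynomially on $d(g)$ positive parameters.
\end{lemma}

\begin{proof}
We use induction on $n$ and, within the finite set $\mathcal G_n$, on $d(g)$. For $n=1$ the two elements of $\mathcal G_1$ are realized by $\ket\emptyset$ and $\ket{\{1\}}$.

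Suppose that $g$ has a diameter $\{i,i^*\}$, $i\in[n]$. Deleting all integers congruent to $i$ modulo $n$ gives $g^-\in\mathcal G_{n-1}$. The arc of the diameter has $n-1$ interior points. Each chord crossing it uses one of them, and each chord nested in it uses two. So $d(g^-)=d(g)$. Take the family for $g^-$ on the index set $[n]\setminus i$, and regard its members as spinors on $[n]$. They are pure, with $\ell_i=0$ and with $\ell_{i^*}$ outside the span of the other $\ell_a$. The relations among those other $\ell_a$ are unchanged. Hence they realize $g$ if $g(i)=i-n$. If $g(i)=i+n$, apply $F_i$ to them.

Suppose that $g$ has no diameter. By periodicity there is $a$ with $g(a)<g(a+1)$. Then $a$ and $a+1$ lie on different chords. Put $h=\pi_ag\pi_a$. Each arc changes its length by at most one, so $h\in\mathcal G_n$. Only the two arcs ending at $a$ and $a+1$ change their relative position. If $g(a)<a$ and $g(a+1)>a+1$, they are disjoint for $g$ and cross for $h$. Otherwise they cross for $g$ and are nested for $h$. In both cases $d(h)=d(g)-1$. Also $h(a)>h(a+1)$ and $h(a)\ne a+1$. Lemma \ref{bridge} turns the family for $h$ into a family for $g$ with one more parameter.
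\end{proof}

For the upper bound on the dimension we use the following result of Knutson, Lam and Speyer \cite[Section 5]{kls}. Let $\Pi_f$ be the set of points of the complex Grassmannian whose bounded affine permutation is $f$. Then $\Pi_f$ is an affine variety, and the rest of its closure is a union of sets $\Pi_{f'}$ with $f'>f$ in the Bruhat order. Each such $f'$ has more inversions per period than $f$.

\begin{lemma}\label{upper}
For $g\in\mathcal G_n$, the variety $X_g$ of complex subspaces $L(\psi)$ with $g_\psi=g$ has dimension at most $d(g)$.
\end{lemma}

\begin{proof}
Count the inversions of $f=g+n$ per period. Each arc gives one, each crossing gives two more, and each nesting gives four more. The total is $n+2\,\mathrm{cr}+4\,\mathrm{ne}=n^2-2d(g)$.

We use induction on $d(g)$. Let $Z$ be an irreducible component of $X_g$. Since $d(g)\ge0$, we may assume $\dim Z>0$. Isotropy is a closed condition, so $Z$ is closed in $\Pi_f$ and hence affine. The complement of $Z$ in its projective closure is therefore non-empty, of dimension $\dim Z-1$. By Lemma \ref{inv} and the result just quoted, this complement lies in the union of the $X_h$ with $d(h)<d(g)$. Thus $\dim Z-1\le d(g)-1$.
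\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part 1 is Lemma \ref{inv}, and part 2 is Lemma \ref{real}. In part 3 the lower bound follows from part 2. The upper bound follows from Lemma \ref{upper}, since the real points of $X_g$ have dimension at most $\dim_{\mathbb C}X_g$. A diagram is determined by its proper chords, and there are $(2n-1)!!$ diagrams. Lemma \ref{signs} converts non-negative spinors into TNNPs.

For the last statement, $\psi_\emptyset\ne0$ holds exactly when $\ell_{n+1},\dots,\ell_{2n}$ are independent. This means $g_\psi(a)>n$ for $n<a\le2n$, that is, no arc of $g_\psi$ passes between $n$ and $n+1$. The arcs of the diameters can always be chosen to avoid this gap.
\end{proof}

To illustrate the construction, take $n=4$ and $D=\{13,24,57,68\}$, so that $d(D)=4$. Conjugating by $\pi_1,\pi_5,\pi_8$ in turn gives the diagram $\{15,48,23,67\}$, which is realized by $\ket\emptyset+s_1\ket{23}$. Now apply (\ref{br}) for $a=8,5,1$ with parameters $s_2,s_3,s_4$. The result is the TNNP with $A_{12}=A_{34}=0$ and
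\[
A_{13}=s_1s_3,\quad A_{14}=s_2,\quad A_{23}=s_1(1+s_3s_4),\quad A_{24}=s_2s_4,\quad\Pf A=s_1s_2 .
\]
Its unbounded solitons are both halves of $[1,3]$ and of $[2,4]$. The ordinary two-soliton solution with these wave numbers has $\Pf A=-A_{13}A_{24}$ and is singular. More generally, under (\ref{tri}) any collection of line solitons that uses each $p_i$ at most once occurs at both ends of a regular solution. It suffices to take the diagram whose proper chords are their halves.

Some of the earlier constructions fit into the classification as follows.
\begin{itemize}
\item The Grassmannian solitons of \cite{c0} have $|I|$ constant in $\tau$. So all their chords join $[n]$ to $[n]^*$, and they account for at most $n!$ of the $(2n-1)!!$ diagrams.
\item By Theorem \ref{tp}, all totally positive Pfaffians with $q=p$ have the single diagram with chords $\{n+2j-1,n+2j\}$, $j\in[n]$.
\item Let $A=\left[\begin{smallmatrix}0&W\\-W^T&0\end{smallmatrix}\right]$ be in the block form of \cite[Section 3]{c1}, with $q=p$, where $W$ is $k\times m$ and has no vanishing minor. The matrix $(-A\,|\,1_n)$ splits into $(-W\,|\,1_k)$ on the columns $k+1,\dots,n+k$ and $(1_m\,|\,W^T)$ on the next $n$ columns. All maximal minors of these two blocks are non-zero. By (\ref{fg}), the chords are $\{a-m,a\}$ for $k<a\le n$ and $\{a,a+k\}$ for $n<a\le n+k$. They form two bundles of pairwise crossing chords, and $d(D)=km$.
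\end{itemize}

We end this section by showing that (\ref{tri}) cannot be weakened. For $n\ge3$, equality in (\ref{tri}) is excluded by genericity.

\begin{theorem}\label{sharp}
Let $p$ be generic and $p_1>p_{n-1}+p_n$. Then some TNNP has unbounded solitons that are not the proper chords of any diagram. If $n\ge4$, there is also a chord diagram that is not realized by any regular solution (\ref{tau}).
\end{theorem}

\begin{proof}
Here $n\geq3$. Take $q=p$ and $A_{1,n-1}=A_{1,n}=A_{n-1,n}=1$, with zeros elsewhere above the diagonal. Theorem \ref{tp}, applied to these three indices, shows that both $[1,n^*]$ and $[1^*,n^*]$ are unbounded solitons. They share the index $n^*$.

Now let $n\ge4$, and write $1,2,3,4$ for the indices $1,2,n-1,n$. Suppose that the unbounded solitons of $\psi$ are $[1,3]$, $[2,4]$, $[1^*,3^*]$ and $[2^*,4^*]$. Then the dominant sets are $K$, $K\cup13$, $K\cup24$ and $K\cup1234$ for some $K$ disjoint from $1234$. So the convex hull of the exponents $\sum_{i\in I}P_i$ with $\psi_I\ne0$ is a parallelogram with sides $P_1+P_3$ and $P_2+P_4$.

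The slope $\sigma_{ij}=p_i^2-p_ip_j+p_j^2$ of $P_i+P_j$ satisfies
\[
\sigma_{ij}-\sigma_{ik}=(p_j-p_k)(p_j+p_k-p_i).
\]
Since $p_1>p_3+p_4$, the slope $\sigma_{14}$ is larger than both $\sigma_{13}$ and $\sigma_{24}$, while $\sigma_{34}$ is smaller than both. The exponents of $K\cup14$ and $K\cup34$ therefore lie outside the parallelogram, and $\psi_{K\cup14}=\psi_{K\cup34}=0$. Now (\ref{wick}) gives
\[
\psi_K\psi_{K\cup1234}=-\psi_{K\cup13}\psi_{K\cup24}.
\]
So the four dominant coefficients do not all have the same sign, and $\tau_\psi$ has a zero for every $t$.
\end{proof}

\section{Resonances at Large Time}

In this section we describe the soliton graph as $t\to\pm\infty$, in analogy with the contour plots and trips of \cite{kw}. Put $(x,y)=|t|(X,Y)$ and
\[
w_a=\kappa_aX+\kappa_a^3Y\pm\kappa_a^5 .
\]
The \emph{limit graph} $\Gamma_\pm$ is the set of points $(X,Y)$ with more than one dominant set. The dominant set in each of its regions is given by (\ref{gr}). As $t\to\pm\infty$, the solution translated to the point $|t|(X,Y)$ converges to the solution formed by the terms of $\tau_\psi$ that are dominant at $(X,Y)$. So the local wave pattern is determined by these terms.

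We need one more genericity condition. Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis of $\R^n$. We assume that any three independent vectors among the $\mathbf e_i$ and $\mathbf e_i\pm\mathbf e_j$ remain independent under the map $\mathbf e_i\mapsto(p_i,p_i^3,p_i^5)$. This excludes only finitely many hypersurfaces. Indeed, by the Cauchy--Binet formula each determinant in question is a non-trivial combination of the linearly independent polynomials $p_ip_jp_k(p_i^2-p_j^2)(p_i^2-p_k^2)(p_j^2-p_k^2)$.

\begin{theorem}\label{large}
Let $\psi$ be a non-negative pure spinor.
\begin{enumerate}
\item At each point of $\Gamma_\pm$ the dominant sets form one of the following patterns:
\begin{itemize}
\item $I,\ I\sd ij$, which is a line soliton with label $ij$;
\item $I,\ I\sd ij,\ I\sd ik$, which is a resonant Y-shaped vertex;
\item $I,\ I\sd ij,\ I\sd kl,\ I\sd ijkl$, which is an X-shaped vertex. Here the pairs $\{i,j\}$ and $\{k,l\}$ are disjoint and do not interlace, and $\psi_I\psi_{I\sd ijkl}=\psi_{I\sd ij}\psi_{I\sd kl}$.
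\end{itemize}
\item Assume (\ref{tri}), and let $i\in[n]$ lie on a proper chord of $D(\psi)$. Then the edges of $\Gamma_\pm$ whose label contains $i$ form one simple curve. It joins the unbounded soliton containing $i$ to the one containing $i^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
A tie is an equation $w_i=0$ or $w_i=\pm w_j$ for the non-zero vector $(X,Y,\pm1)$. So at most two independent ties hold at a point. Let $C$ be a maximal set of indices with equal weights. By Lemma \ref{greedy}, $|B(I)\cap C|$ is the same for all dominant $I$, and $B(I)\cap C$ depends only on how the tie within $C$ is broken.

It follows that a tie $|w_i|=|w_j|\ne0$ allows at most two choices, which differ by $ij$. A triple tie $|w_i|=|w_j|=|w_k|\ne0$ allows at most three, any two of which differ in two of the indices $i,j,k$. By parity, a single zero weight allows only one choice, and $w_i=w_j=0$ allows at most two. Two ties on disjoint pairs can be broken independently. This leaves only the three patterns listed.

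In the third pattern, the weights of $I\sd ik$ and $I\sd jl$ add up to twice the maximum. Neither set is dominant, so $\psi_{I\sd ik}\psi_{I\sd jl}=0$. In the same way $\psi_{I\sd il}\psi_{I\sd jk}=0$. If $\{i,j\}$ and $\{k,l\}$ interlaced, then (\ref{wick}) would say that a sum of two positive numbers is zero. So they do not interlace, and (\ref{wick}) becomes the stated equality.

For part 2, recall that $P_i$ is a vertex of the convex polygon in Lemma \ref{inv}. Choose $\omega$ with $\omega\cdot P_i>\omega\cdot P_b$ for all $b\ne i$, and write $(X,Y)=r\omega+r'\omega^\perp$. Then $w_b>w_i$ is equivalent to $r<r_b(r')$ for an affine function $r_b$. By (\ref{gr}), away from ties the index $i$ is absent from the dominant set exactly when
\[
r<\max_S\,\min_{b\in S}r_b(r'),
\]
where $S$ runs over the sets with $i\notin S$ and $\ell_i\in\spn\{\ell_b:b\in S\}$. Since $i$ lies on a proper chord, such sets exist and are non-empty. The edges whose label contains $i$ therefore form the graph of a continuous piecewise linear function. Its two ends are unbounded solitons across which $i$ enters or leaves the dominant set. By Theorem \ref{main} these are the solitons containing $i$ and $i^*$.
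\end{proof}

\section{Concluding Remarks}

Under the triangle inequality (\ref{tri}), chord diagrams classify the Pfaffian solitons of the BKP equation as permutations classify those of the KP equation, and TNNPs realize every class in full dimension. The TNNPs of Lemma \ref{real} do not depend on the values of the $p_i$, so they give regular solutions also when (\ref{tri}) fails. In that range Theorem \ref{rank} still computes the asymptotic type of any given solution, but we have not determined which types occur. By Theorem \ref{sharp} the answer must depend on $p$. We have also not treated the case $p_n=0$. Finally, Theorem \ref{large} gives the local structure of $\Gamma_\pm$, and (\ref{gr}) computes it from $A$. A rule that draws $\Gamma_\pm$ for our families directly from the chord diagram, as Le-diagrams do for the KP equation, remains to be found.

\begin{thebibliography}{99}

\bibitem{ah} N. Arkani-Hamed, J. Bourjaily, F. Cachazo, A. Goncharov, A. Postnikov and J. Trnka, \emph{Grassmannian Geometry of Scattering Amplitudes}, Cambridge Univ. Press, 2016.

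\bibitem{bc} G. Biondini and S. Chakravarty, Soliton solutions of the Kadomtsev--Petviashvili II equation, J. Math. Phys. 47 (2006), 033514.

\bibitem{bo} A. Bouchet, Greedy algorithm and symmetric matroids, Math. Programming 38 (1987), 147--159.

\bibitem{ck} S. Chakravarty and Y. Kodama, Classification of the line-soliton solutions of KPII, J. Phys. A 41 (2008), 275209.

\bibitem{c0} J.-H. Chang, Real line solitons of the BKP equation, arXiv:2303.02385.

\bibitem{c1} J.-H. Chang, Totally non-negative Pfaffian for solitons in BKP equation, arXiv:2409.00711.

\bibitem{c2} J.-H. Chang, Constructions of totally non-negative Pfaffian, arXiv:2601.06892.

\bibitem{ch} C. Chevalley, \emph{The Algebraic Theory of Spinors}, Columbia Univ. Press, 1954, Chapter III.

\bibitem{djkm} E. Date, M. Jimbo, M. Kashiwara and T. Miwa, Transformation groups for soliton equations IV. A new hierarchy of soliton equations of KP-type, Physica D 4 (1982), 343--365.

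\bibitem{gp} P. Galashin and P. Pylyavskyy, Ising model and the positive orthogonal Grassmannian, Duke Math. J. 169 (2020), 1877--1942.

\bibitem{hhl} S. Huang, G. Han and C. Li, Degenerate Prym theta functions and the regularity of BKP solitons, arXiv:2612.14975.

\bibitem{ka} R. Karpman, Total positivity for the Lagrangian Grassmannian, arXiv:1510.04386.

\bibitem{kls} A. Knutson, T. Lam and D. Speyer, Positroid varieties: juggling and geometry, Compos. Math. 149 (2013), 1710--1752.

\bibitem{km} Y. Kodama and K. Maruno, $N$-soliton solutions to the DKP equation and Weyl group actions, J. Phys. A 39 (2006), 4063.

\bibitem{kw} Y. Kodama and L. Williams, KP solitons and total positivity for the Grassmannian, Invent. Math. 198 (2014), 637--699.

\bibitem{la} T. Lam, Totally nonnegative Grassmannian and Grassmann polytopes, arXiv:1506.00603.

\bibitem{no} J. Nimmo and A. Orlov, A relationship between rational and multi-soliton solutions of the BKP hierarchy, Glasg. Math. J. 47A (2005), 149--168.

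\bibitem{po} A. Postnikov, Total positivity, Grassmannians, and networks, arXiv:math/0609764.

\bibitem{sh} O. Shevchenko, Rotationally symmetric plabic graphs and the Lagrangian Grassmannian, arXiv:2511.23446.

\bibitem{tmk} Y. Tanaka, K. Maruno and Y. Kodama, The classification of solitons in BKP equation (in Japanese), Research Institute for Applied Mechanics, Kyushu University (2020), Article 06, 31--36.

\end{thebibliography}

\end{document}
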